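# A direct proof of the time slice theorem for dynamical C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunetti, Dütsch, Fredenhagen and Rejzner derived the time slice axiom from the unitary anomalous Master Ward Identity. We prove their theorem in full generality by one compression of time and one causal factorization, applied in each time direction. Every generator turns out to be a product of four S-matrices or their inverses, all localized near the given Cauchy surface. The same lemmas yield their anomalous Noether theorem under a topological hypothesis, and an example shows that this hypothesis cannot simply be dropped.

## 1. Known results and what is new

Buchholz and Fredenhagen [BF1, BF2] associate with a Lagrangian a C\*-algebra generated by local S-matrices. Brunetti, Dütsch, Fredenhagen and Rejzner [BDFR] add a Ward identity with anomaly ζ and prove the time slice axiom for the resulting algebra $\mathfrak A(M,L,\zeta)$ [BDFR, Thm. 6.1]. Theirs is the only proof I know in this setting, and current work still relies on it [GR]. It has three stages.

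1. For a stationary quadratic Lagrangian, the anomaly of the zero functional is shown to be a constant.
2. In that case, supports are moved to the Cauchy surface by iterating small time translations.
3. The general case is reduced to this one. The reduction transports the renormalization group and the anomaly between Lagrangians. It also uses the algebraic adiabatic limit and a transfer argument of Chilian and Fredenhagen [CF].

Strohmaier [Str] also derives a local time slice property, and the implementability of isometries, from diffeomorphism invariance. His axioms are different: he assumes an exactly covariant, strongly continuous unitary connection over a space of metrics. They do not cover $\mathfrak A(M,L,\zeta)$.

The idea of moving a support by a diffeomorphism and then factorizing is due to [BDFR], and I keep it. The new observation is that the anomaly never has to be computed or transported. Only its support and its light cones matter, and these are known for every Lagrangian. This removes stages 1 and 3 and the iteration in stage 2.

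**Theorem 1 (time slice).** *Let $L$ be any Lagrangian, ζ any anomaly, and $N$ a causally convex neighbourhood of a Cauchy surface. Every generator $S(F)$ of $\mathfrak A(M,L,\zeta)$ is a product of four factors $S(A_i)^{\pm1}$ with $\operatorname{supp}A_i\subset N$. In particular,*
$$\mathfrak A(N,L|_N,\zeta|_N)=\mathfrak A(M,L,\zeta).$$

As in [BDFR, GR], the algebra of $N$ is identified with its image in the algebra of $M$. The complete proof is Section 3. It uses no result of [BDFR], and it checks that every auxiliary metric is globally hyperbolic. It does not use the Schwinger–Dyson relation, the cocycle identity or the invertibility of the anomaly.

The other principal result of [BDFR] is the anomalous Noether theorem (Thm. 7.3 there). Section 5 gives a spacetime on which that statement fails unless the algebra is zero. Section 4 proves a corrected version and lists the changes. Neither section is needed for Theorem 1.

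## 2. The setting

The definitions are those of [BDFR]. Let $(M,g)$ be a connected globally hyperbolic spacetime of dimension $d>2$ and signature $(+,-,\dots,-)$. Fields are smooth maps $\phi:M\to\mathbb R^n$. The Lagrangian is
$$L=\tfrac12 g^{-1}(d\phi,d\phi)\,\mu_g+V,$$
where the density $V$ depends smoothly on $(x,\phi(x))$ and affinely on $d\phi(x)$.

**Functionals.** We consider functionals $F[\phi]=\int\big(\frac12p(d\phi,d\phi)+W\big)$. Here $p$ is a symmetric tensor density, $W$ is of the same type as $V$, and both have compact support in $x$. Put $F^\psi[\phi]=F[\phi+\psi]$. A point lies outside $\operatorname{supp}F$ if $F^\psi=F$ for all ψ supported near it. The coefficient $p$ vanishes at such points.

We call $F$ *admissible*, and write $F\in\mathcal F$, if its *kinetic tensor* $g^{-1}\mu_g+p$ equals $g_F^{-1}\mu_{g_F}$ for a globally hyperbolic metric $g_F$. This metric is time-oriented like $g$ outside a compact set. We write $J^F_\pm$ for its causal future and past, and $J_\pm=J^0_\pm$. Since $d>2$, every kinetic tensor of Lorentz signature comes from a unique metric.

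For smooth $u:M\to[0,1]$, define the cutoff $F_u[\phi]=F[u\phi]$. Its coefficient is $u^2p$. Because the integrand is local,
$$\operatorname{supp}F_u\subset \operatorname{supp}F\cap\operatorname{supp}u,\qquad \operatorname{supp}(F-F_u)\subset\operatorname{supp}F\cap\operatorname{supp}(1-u).\tag{1}$$

**Transformations.** The group $\mathcal G_c$ consists of the maps
$$(k\phi)(x)=\phi(\chi x)\alpha(x)+\beta(x)$$
that are trivial outside a compact set $\operatorname{supp}k$. Here χ is a diffeomorphism. The matrix $\alpha(x)$ is a positive multiple of an orthogonal matrix, so that the form of $L$ is preserved (cf. [GR]).

Put $k_*F[\phi]=F[k\phi]$, and write products so that $(kl)_*=k_*l_*$. Let $\delta_kL$ be the change of the action under $k$. It is supported in $\operatorname{supp}k$. Then
$$k_LF=k_*F+\delta_kL$$
defines an action of $\mathcal G_c$ on $\mathcal F$. We have $\operatorname{supp}k_*F=\chi(\operatorname{supp}F)$, and $k_LF$ has the light cones of $\chi_*g_F$. For the shift by a test function ψ, this action is written $\psi_LF=F^\psi+\delta_\psi L$.

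**Anomalies.** An anomaly assigns to each $k\in\mathcal G_c$ a map $Z=\zeta_k:\mathcal F\to\mathcal F$. For admissible arguments it satisfies:

- **(Z1)** $Z(G+H)=ZG+H$ if $\operatorname{supp}H\cap\operatorname{supp}k=\emptyset$.
- **(Z2)** $Z(G+H+H')=Z(G+H)-ZG+Z(G+H')$ if $\operatorname{supp}H\cap\operatorname{supp}H'=\emptyset$.
- **(Z3)** $Z\psi_L=\psi_LZ$.
- **(Z4)** $ZG$ has the same future light cones as $G$.

Condition (Z1) expresses $\operatorname{supp}\zeta_k\subset\operatorname{supp}k$. Theorem 1 needs it only for $H$ of arbitrarily small support. In [BDFR] one also requires bijectivity, a further condition on field shifts, and the cocycle identity
$$\zeta_{kl}=\zeta_l\,l_L^{-1}\zeta_k\,l_L.\tag{2}$$

**The algebra.** $\mathfrak A(M,L,\zeta)$ is the universal C\*-algebra generated by unitaries $S(F)$, $F\in\mathcal F$, with $S(c)=e^{ic}$ for constants, $S(\psi_LF)=S(F)$, and the following two relations.

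- **(C)** $S(G+H+H')=S(G+H')\,S(G)^{-1}S(G+H)$ if $G,\ G+H,\ G+H'\in\mathcal F$ and $\operatorname{supp}H'\cap J^G_-(\operatorname{supp}H)=\emptyset$.
- **(W)** $S(k_LF)=S(\zeta_kF)$.

**Standard geometry.** A *temporal function* has timelike differential and increases to the future. We use these facts [HE, Ch. 6; ON, Ch. 14].

- A spacetime with a Cauchy surface is globally hyperbolic.
- In that case $J_\pm(K)$ is closed for compact $K$, and $J_\pm(K)\cap J_\mp(\Sigma)$ is compact for each Cauchy surface Σ.
- A spacetime that is globally hyperbolic, or has a temporal function, is strongly causal. Hence it is *non-imprisoning*: both ends of each inextendible causal curve eventually stay outside any given compact set.

We also use the splitting theorem of Bernal and Sánchez [BS]. Smooth spacelike Cauchy surfaces exist, and each such surface Σ is the slice $t=0$ of a splitting
$$M=\mathbb R\times\Sigma,\qquad g=\nu\,dt^2-e_t,\tag{3}$$
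with $\nu>0$, $e_t$ Riemannian, and all slices Cauchy.

## 3. Proof of the time slice theorem

The first lemma says that anomalies do not spread supports.

**Lemma 2** (cf. [BDFR, §4]). *For $Z=\zeta_k$ and $F,G\in\mathcal F$,*
$$\operatorname{supp}(ZF-ZG)\subset\operatorname{supp}(F-G),\qquad \operatorname{supp}(ZG-G)\subset\operatorname{supp}k.$$

*Proof.* The functional $H=\psi_LG-G$ is supported in $\operatorname{supp}\psi$ and has no kinetic term. If $\operatorname{supp}\psi$ misses $\operatorname{supp}(F-G)$, then also $\psi_LF=F+H$. By (Z3) and (Z2),
$$(ZF-ZG)^\psi=Z(F+H)-Z(G+H)=ZF-ZG.$$
If $\operatorname{supp}\psi$ misses $\operatorname{supp}k$, then (Z3) and (Z1) give
$$(ZG-G)^\psi=Z(G+H)-(G+H)=ZG-G.\qquad∎$$

The second lemma checks admissibility. Its part (b) only says that axiom (C) makes sense.

**Lemma 3.** *(a) A non-imprisoning metric that agrees with $g$, including time orientation, outside a compact set is globally hyperbolic.*

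*(b) Under the hypotheses of (C), $G+H+H'$ is admissible.*

*Proof.* (a) The ends of an inextendible future-directed causal curve are eventually $g$-causal, so $t$ runs from $-\infty$ to $+\infty$ along it. A slice later than the compact set can only be crossed upwards. It is therefore crossed exactly once, and is a Cauchy surface.

(b) The open sets $M_+=M\setminus J^G_-(\operatorname{supp}H)$ and $M_-=M\setminus J^G_+(\operatorname{supp}H')$ cover $M$. The metric $g'$ of $G+H+H'$ equals $g_{G+H'}$ on $M_+$, $g_{G+H}$ on $M_-$, and $g_G$ on the overlap. The time orientations match there, since each point of the overlap is joined to infinity within $M_+$ and within $M_-$.

A future-directed $g'$-causal curve cannot leave $M_+$. Indeed, just before its first exit it would be $g_G$-causal, and hence already in $J^G_-(\operatorname{supp}H)$. Likewise a past-directed one cannot leave $M_-$. So each end of an inextendible causal curve eventually stays in $M_+$ or in $M_-$, where it is causal for a globally hyperbolic metric on $M$. Now apply (a). ∎

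**Proposition 4 (compression).** *Fix a splitting (3). Let $F\in\mathcal F$ have support $K\subset\{t>0\}$, and let $N$ be a neighbourhood of $J_-(K)\cap\{t=0\}$. Then*
$$S(F)=S(A)^{-1}S(B)$$
*for some $A,B\in\mathcal F$ supported in $N$.*

*Proof.* **Compress.** Write $J_-(K)\cap\{t=0\}=\{0\}\times C$. Since $\partial_t$ is timelike, the compact set $D=J_-(K)\cap\{t\ge0\}$ lies in $[0,a]\times C$ for some $a>0$. Choose:

- a box $N'=(-\varepsilon,\varepsilon)\times C'\subset N$, with $C'\supset C$ open and relatively compact;
- an increasing diffeomorphism κ of $\mathbb R$, compactly supported in $(0,\infty)$, with $\kappa(a)<\varepsilon$;
- a function $w\in C_c^\infty(\Sigma,[0,1])$ equal to 1 on $C'$.

Then
$$\chi(t,x)=\big((1-w(x))\,t+w(x)\,\kappa(t),\ x\big)$$
is a diffeomorphism with compact support in $\{t>0\}$, and $\chi(D)\subset N'$. Over $C'$ it only reparametrizes time, so $\chi_*g$ has the block form (3) there.

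**Apply the Ward identity.** Put $T=\zeta_{\chi^{-1}}\circ\chi_L$. By (W) for $\chi^{-1}$,
$$S\circ T=S\circ(\chi^{-1})_L\circ\chi_L=S.$$
So $G=T(0)$ and $H=T(F)-T(0)$ satisfy
$$S(G)=1,\qquad S(G+H)=S(F).$$
By Lemma 2, $\operatorname{supp}G\subset\operatorname{supp}\chi\subset\{t>0\}$ and $\operatorname{supp}H\subset\chi(K)\subset N'$. By (Z4), $G$ has the cones of $\chi_*g$. Therefore
$$\operatorname{supp}G\cap J_-^G(\operatorname{supp}H)\subset\{t>0\}\cap\chi(J_-(K))\subset\chi(D).\tag{4}$$

**Cut off and factorize.** Take $u\in C_c^\infty(N',[0,1])$ equal to 1 near $\chi(D)$, and put
$$A=G_u,\qquad B=A+H.$$
Both are supported in $N'$. The kinetic tensor of $A$ is
$$(1-u^2)\,g^{-1}\mu_g+u^2\,g_G^{-1}\mu_{g_G}.$$
It is block diagonal, with positive time entry and negative definite spatial block. So it defines a Lorentz metric for which $t$ is temporal, and $A$ is admissible by Lemma 3(a).

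By (1) and (4), the support of $H'=A-G$ misses $J^G_-(\operatorname{supp}H)$. Hence $B=G+H+H'$ is admissible, and (C) gives
$$S(B)=S(A)\,S(G)^{-1}S(G+H)=S(A)\,S(F).\qquad∎$$

**Proof of Theorem 1.** Passing to the interior, we may assume that $N$ is open. It is globally hyperbolic, so it has a smooth spacelike Cauchy surface Σ. Every inextendible timelike curve of $M$ meets $N$ in one nonempty interval, so Σ is also Cauchy for $M$. Split $M$ as in (3).

Apply the time reverse of Proposition 4 at a slice $t=b>0$ later than $\operatorname{supp}F$. Time reversal reverses the order of the factors in (C), so we obtain
$$S(F)=S(B)\,S(A)^{-1}$$
with $A,B$ supported in $\{t>0\}$. Now apply Proposition 4 at $t=0$ to $A$ and to $B$. This gives four factors supported in $N$.

These factors belong to the algebra of $N$, because an admissible $E$ supported in $N$ is also admissible on $N$. Indeed, a $g_E$-causal curve that left $N$ and returned would contain a segment outside $\operatorname{supp}E$ that does the same. That segment would be $g$-causal, which is impossible. So $N$ is causally convex for $g_E$, hence globally hyperbolic. ∎

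## 4. The anomalous Noether theorem

Let $h$ be a symmetry in the sense of [BDFR]. This is a transformation as in Section 2, without the support restriction, which is isotopic to the identity and preserves $L$ up to terms that do not affect the field equation.

Its diffeomorphism ρ is conformal. We take ρ to preserve time orientation, as is needed for $S(F)\mapsto S(h_*F)$ to respect (C). Fix a splitting (3). Since $\rho(\Sigma)$ is a spacelike Cauchy surface, $\bar\rho=\mathrm{pr}_\Sigma\circ\rho|_\Sigma$ is a diffeomorphism of Σ.

**Theorem 5.** *Suppose $\bar\rho$ is smoothly isotopic to the identity of Σ. Let $K$ be compact and causally convex, and let $h'\in\mathcal G_c$ agree with $h$ near $K$. For every anomaly η there is a unitary $U\in\mathfrak A(M,L,\eta)$ such that*
$$S(h_*F)=U\,S(\eta_{h'}0)^{-1}S(\eta_{h'}F)\,U^{-1}\tag{5}$$
*for all $F\in\mathcal F$ supported in $K$.*

For $\eta=h\zeta$, where $(h\zeta)_l=h_*\zeta_{h^{-1}lh}h_*^{-1}$, equation (5) is the formula of [BDFR, Thm. 7.3]. There are two changes to the hypotheses.

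- We require $h'=h$ near a compact localization region, and not merely on a relatively compact one.
- We add the condition on $\bar\rho$. It holds for internal symmetries, and for symmetries joined to the identity through symmetries. It holds for every $h$ when $\Sigma\cong\mathbb R^{d-1}$, since $\bar\rho$ preserves orientation. This includes Minkowski space.

*Proof.* **Step 1: a convenient approximation of $h$.** For $0\le s\le1$ put
$$t_s=(1-s)t+s\,t\circ\rho,\qquad X_s=(1-s)\partial_t+s\,\rho^*\partial_t.$$
The function $t_s$ is temporal and runs through $\mathbb R$ along every inextendible causal curve. The field $X_s$ is timelike. Let $q_s:M\to\Sigma$ be the projection along its orbits, and let $\bar\rho_s$ be the given isotopy. Then $\rho_s=(t_s,\bar\rho_s\circ q_s)$ is an isotopy of $M$ from the identity to ρ.

Choose $a$ with $|t_s|<a$ on $K$ for all $s$. Choose a compact set $D$ containing $J_\pm(K)\cap\{\pm t_s\le a\}$ for $s=0,1$, and hence for all $s$. Cutting off the vector field that generates $\rho_s$ gives a compactly supported isotopy $\chi_s$, equal to $\rho_s$ near $D$. Put $\tau_s=t\circ\chi_s$, so that $\tau_s=t_s$ near $D$.

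Cut off the affine part of $h$ as well, using its homotopy to the identity. This gives $k\in\mathcal G_c$ with diffeomorphism $\chi_1$ and with $k=h$ near $D$.

**Step 2: one-sided changes.** By (Z2), (Z4) and Lemma 2, the map $S'=S\circ\eta_k$ satisfies (C). Put $S'_Q(F)=S'(Q)^{-1}S'(Q+F)$.

Call $Q\in\mathcal F$ *good* if, for all $F\in\mathcal F$ supported in $K$, the sum $Q+F$ is admissible and $S'_Q(F)$ is conjugate to $S'_0(F)$ by a unitary independent of $F$. Clearly 0 is good. Moreover:

> (∗) If $Q$ is good, $P\in\mathcal F$, and $\operatorname{supp}(P-Q)$ misses $J^Q_-(K)$ or misses $J^Q_+(K)$, then $P$ is good.

Admissibility follows from Lemma 3(b). By (C), $S'_P=S'_Q$ in the first case. In the second case $S'_P$ is $S'_Q$ conjugated by $S'(P)^{-1}S'(Q)$. This mechanism is also used in [CF, BDFR].

**Step 3: the case $h'=k$.** Let $\mathcal Q_s$ be the set of admissible $Q$ whose support misses $D$ and for which $\tau_s$ is temporal.

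Lorentz metrics with $d\tau_s$ timelike correspond bijectively to Riemannian metrics: reverse the sign on $\ker d\tau_s$ and keep the orthogonal line. They can therefore be patched with partitions of unity. Patch $g$ near $D$ with $\chi_s^*g$ elsewhere, and take the purely kinetic functional of the result. By Lemma 3(a), this shows that $\mathcal Q_s\ne\emptyset$.

For $P\in\mathcal Q_s$ we have
$$J^P_\pm(K)\subset D\cup\{\pm\tau_s>a\}.\tag{6}$$
Indeed, a causal curve starting in $K$ is $g$-causal while it is near $D$, so it cannot leave $D$ while $|\tau_s|\le a$.

Now let $Q,Q'\in\mathcal Q_s$, with $Q$ good. Choose $u$ equal to 1 near $\{\tau_s\le-a\}$ and to 0 near $\{\tau_s\ge a\}$. Form $Q+(Q'-Q)_u$, and replace its kinetic tensor by that of the metric patched from $g_Q,g_{Q'}$ with weights $1-u,u$. The result $P$ lies in $\mathcal Q_s$.

By (1) and (6), $\operatorname{supp}(P-Q)$ misses $J^Q_+(K)$, and $\operatorname{supp}(Q'-P)$ misses $J^P_-(K)$. Two applications of (∗) show that $Q'$ is good.

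So either all members of $\mathcal Q_s$ are good or none is. By compactness, each member of $\mathcal Q_s$ also lies in $\mathcal Q_{s'}$ for $s'$ near $s$. Since $0\in\mathcal Q_0$ and $[0,1]$ is connected, every member of $\mathcal Q_1$ is good.

The functional $Q=\delta_{k^{-1}}L$ lies in $\mathcal Q_1$: it has the cones of $\chi_1^*g$, and its support misses $D$ because $k$ agrees with a symmetry there. Also $k_L(Q+F)=k_*F=h_*F$. By (W), $S'_Q(F)=S(h_*F)$. This proves (5) for $h'=k$.

**Step 4: arbitrary $h'$.** Write $h'=jk$, where $\operatorname{supp}j$ misses $\rho(K)$. By (2) and (Z1),
$$\eta_{h'}F=\eta_k(F+R),\qquad R=k_L^{-1}\eta_jk_L(0)=k_*^{-1}\big(\eta_j(\delta_kL)-\delta_kL\big).$$
By (Z4), $R$ has the cones of $g$. By Lemma 2, its support misses $K=J_+(K)\cap J_-(K)$.

Choose $u$ equal to 0 near $\operatorname{supp}R\cap J_+(K)$ and to 1 near $\operatorname{supp}R\cap J_-(K)$. Then $R_u$ also has the cones of $g$. Applying (∗) from 0 to $R_u$, and then from $R_u$ to $R$, shows that $R$ is good.

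Thus $S(\eta_{h'}0)^{-1}S(\eta_{h'}F)=S'_R(F)$ and $S(h_*F)$ are both conjugate to $S'_0(F)$, by unitaries independent of $F$. ∎

**The accompanying identities.** The theorem in [BDFR] also identifies the cocycle $\eta'_l=\eta_{h'}^{-1}\eta_l\,l_L^{-1}\eta_{h'}l_L$ for $\eta=h\zeta$. Put $m=h'^{-1}h$ and $Q=\delta_{h'^{-1}}L$, so that $h'_LF=h'_*(F-Q)$. Applying (2) to both sides of $h'l=(h'lh'^{-1})h'$ gives
$$\eta'_lF=(h'_L)^{-1}\eta_{h'lh'^{-1}}h'_LF=Q+(m\zeta)_l(F-Q).$$
This is the first identity.

Suppose $l$ is supported in an open set on which $h'=h$. Then $m$ commutes with $l$, and $m_*^{-1}(F-Q)-F$ has no support in that set. Also $m_*$ fixes $\zeta_lF-F$, by Lemma 2. So (Z1) gives the second identity, $\eta'_l=\zeta_l$.

## 5. The topological hypothesis cannot be dropped

The proof of [BDFR, Thm. 7.3] asserts that $\delta_{h'^{-1}}L$ can always be reached from 0 by one-sided changes as in (∗). There is a topological obstruction.

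**Proposition 6.** *There are a five-dimensional ultrastatic spacetime with its free massless Lagrangian, a symmetry $h$ preserving time orientation, and a compact causally convex $K$ with the following property. Whenever $\mathfrak A=\mathfrak A(M,L,\eta)$ is nonzero, no choice of $h'$ and $U$ satisfies (5).*

*Proof.* **The spacetime.** Mazur [Ma] constructed a compact contractible smooth 4-manifold whose boundary has fundamental group $\Pi\neq1$. Attach two copies of it to a 4-ball along antipodal boundary discs. Do this so that $-\mathrm{id}$ extends to an orientation-preserving involution $r$ of the resulting contractible manifold $Y$. On $\pi_1\partial Y=\Pi*\Pi$, the map $r$ exchanges the conjugacy classes of the two factors. Its action is therefore not inner.

Give $\Sigma=Y\cup(\partial Y\times[0,\infty))$ a complete $r$-invariant metric $e$. Put $M=\mathbb R\times\Sigma$ and $g=dt^2-e$.

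By Stallings [Sta], a product of two contractible open manifolds of positive dimension is diffeomorphic to Euclidean space if its dimension is at least five. So $M\cong\mathbb R^5$, and the orientation-preserving isometry $h=\mathrm{id}\times r$ is isotopic to the identity. It is thus a symmetry. Let $K$ contain $\{0\}\times Y$ in its interior.

**Scattering of light rays.** The space $\mathcal N$ of light rays of $g$ is the unit sphere bundle of Σ. Let Γ be the discrete group of its compactly supported homeomorphisms. Define $\sigma(F)\in\Gamma$ by following an incoming ray through the metric $g_F$ and recording the outgoing ray.

The map $\sigma(F)$ depends only on the cones of $F$. It satisfies $\sigma(k_LF)=\sigma(F)$ for $k\in\mathcal G_c$, and $\sigma(h_*F)=h\sigma(F)h^{-1}$.

It also satisfies (C). In the notation of Lemma 3, a $g'$-ray with ends $\ell_-,\ell_+$ passes through $M_+\cap M_-$. Let the $g_G$-ray tangent to it at such a point have ends $m_-,m_+$. Then
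$$\sigma(G+H)\ell_-=m_+,\qquad\sigma(G)m_-=m_+,\qquad\sigma(G+H')m_-=\ell_+,$$
which is (C). Hence $S(F)\mapsto S(F)\otimes\sigma(F)$ defines a unital homomorphism $\Delta:\mathfrak A\to\mathfrak A\otimes_{\min}C_r^*(\Gamma)$.

**From a unitary to a homeomorphism.** Suppose $U$ satisfies (5). The Fourier coefficients $U_\gamma\in\mathfrak A$ of $\Delta U$ are not all zero. Their norms vanish at infinity on Γ, because $\Delta U$ is a norm limit of finite sums.

Applying Δ to (5) shows that $\|U_\gamma\|$ is invariant under
$$\gamma\mapsto h\sigma(F)h^{-1}\gamma\,\sigma(F)^{-1}\qquad(\operatorname{supp}F\subset K).$$
Choose γ with $U_\gamma\ne0$, and put $\theta=h^{-1}\gamma$. Then there are only finitely many conjugates $\sigma(F)\theta\sigma(F)^{-1}$.

Let a ray ℓ pass through $x\in\operatorname{int}K$. Take a bump function $f\ge0$ with $f(x)>0$ and small support in $K$. Let $F_s$ be the purely kinetic functional of $dt^2-(1+sf)e$, for $0\le s\le1$. The conjugates of θ by $\sigma(F_s)$ vary pointwise continuously in a finite set, so they are constant. Thus θ commutes with $\sigma(F_1)$.

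The map $\sigma(F_1)$ moves ℓ: the perturbed ray is $g$-causal and somewhere $g$-timelike, so it cannot rejoin the locally achronal curve ℓ. Hence $\sigma(F_1)$ also moves $\theta\ell$, and $\theta\ell$ must meet $\operatorname{supp}f$. Shrinking the support gives $x\in\theta\ell$. Varying $x$ along ℓ gives $\theta\ell=\ell$.

**The contradiction.** We have shown that $\gamma=h$ on the sphere bundle over $Y$. Both maps therefore preserve the sphere bundle $E$ over $\partial Y\times[0,\infty)$. They agree on its boundary, which is a deformation retract, so they are homotopic on $E$.

Since γ is the identity far out, it is also homotopic to the identity on $E$. The fibre $S^3$ is simply connected, so $\pi_1E=\pi_1\partial Y$. Hence $r$ acts on this group by an inner automorphism, a contradiction. ∎
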